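\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\KS}{\mathrm{K}_S}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\peq}{\overset{\RR_+}{=}}

\begin{document}

\title[A short proof of the Bayer--Macr\`i decomposition]{A short proof of the Bayer--Macr\`i decomposition over surfaces}
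\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Liu's decomposition of the Bayer--Macr\`i divisor on Bridgeland moduli spaces over a surface. The formulas for objects supported in dimensions $1$ and $2$ both follow by evaluating one linear form on one class of rank zero. We also correct the assertion of the original theorem about the boundary divisor in rank $2$. Finally, we compute directly the nef cones of the Hilbert schemes to which the theorem was applied.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a smooth complex projective surface, and fix a Chern character $\ch$. To a stability condition $\sigma$ in the sense of Bridgeland \cite{Bri07}, Bayer and Macr\`i \cite{BM14} attach a nef class $\ell_\sigma$ on the moduli space of $\sigma$-semistable objects of class $\ch$. Liu \cite[Theorems 4.10 and 4.13]{Liu18} expressed $\ell_\sigma$ in terms of standard divisor classes. On a wall, his coefficients are read off from the center and the radius of the wall. This extends the relation between Bridgeland walls and Mori walls that Arcara, Bertram, Coskun, and Huizenga \cite{ABCH13} discovered for $\PP^2$.

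Liu's proof represents the central charge by a Mukai vector, expands the vector that gives $\ell_\sigma$, and compares it case by case with Maciocia's formulas for the walls \cite{Mac14}. The shortest earlier proof that we know is that of Bolognese, Huizenga, Lin, Riedl, Schmidt, Woolf, and Zhao \cite[Proposition 3.8]{BHL+16}, for positive rank. They solve for the vector that represents $\ell_\sigma$ under the Euler pairing, and then match it with the center of the wall by a calculation.

In this article, we omit both steps: we neither find a representing vector nor use the equation of the wall. Let $Z$ be the central charge and $\mu$ the slope of $\ch$. By its definition, $\ell_\sigma$ is given by the linear form $\Re Z+\mu\Im Z$. On the wall defined by $\ch'$, this form vanishes on $\ch$ and $\ch'$, and therefore on the rank zero class
\[
b=\ch_0\cdot\ch'-\ch_0'\cdot\ch .
\]
The quadratic term of $Z$ does not contribute in rank zero. The vanishing on $b$ is thus one linear equation for one unknown coefficient of $\ell_\sigma$, and its solution is the center of the wall (Lemma~\ref{lem-key}). The decompositions in dimension $1$ (Theorem~\ref{thm-dim1}) and dimension $2$ (Theorem~\ref{thm-dim2}) then take a few lines each.

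The ingredients have precedents. On $\PP^2$, Bertram, Martinez, and Wang \cite[Section 4]{BMW14} attach a determinant line bundle to the span of $\ch$ and $\ch'$, and Li and Zhao \cite{LZ19} treat walls as straight lines. The idea of letting orthogonality to $\ch$ determine the last coefficient is in \cite{BHL+16}.

One assertion of the original cannot be kept as printed. In rank $2$, \cite[Theorem 4.13(c)]{Liu18} calls a class $\cB_\alpha$ the twisted boundary divisor and says that $\cB_0$ is the boundary divisor. As an equality of classes this is false, even up to a scalar (Example~\ref{ex-boundary}). We prove the exact relation instead: $\cB_\alpha$ is half of the boundary plus an explicit twist.

\subsection*{Outline of the article}
Sections~\ref{sec-stab} and~\ref{sec-BM} contain the definitions. The main theorems are proved in Section~\ref{sec-dec}. Section~\ref{sec-fibered}, which is independent of them, reproves Liu's application to nef cones. Appendix~\ref{app-Mukai} checks that our divisor classes are those of \cite{Liu18}, and Appendix~\ref{app-K3} treats the usual central charge of a K3 surface.

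\section{Bridgeland stability conditions}\label{sec-stab}

\subsection{The central charge}
Numerical Chern characters $a=(a_0,a_1,a_2)$ lie in the ring $\Lambda:=\RR\oplus N^1(S)\oplus\RR$. For $\omega,\beta\in N^1(S)$ with $\omega$ ample, the stability condition $\sigma=\sigma_{\omega,\beta}$ of \cite{AB13} has central charge $Z(a)=-\int_S e^{-(\beta+i\omega)}a$ and slope $\mu_\sigma=-\Re Z/\Im Z$. In rank zero,
\begin{equation}\label{eq-Z0}
Z(0,a_1,a_2)=(\beta+i\omega).a_1-a_2 .
\end{equation}
Throughout, $\alpha:=\beta-\frac12\KS$, and $\peq$ denotes equality up to a positive scalar.

\subsection{Frames and walls}
A \emph{frame} $(H,\gamma,u)$ consists of an ample class $H$, a class $\gamma$ with $H.\gamma=0$, and a real number $u$. Put $g:=H^2$ and $d:=-\gamma^2$. The frame determines the half-plane of stability conditions
\[
\omega=tH,\qquad \beta=sH+u\gamma\qquad(s\in\RR,\ t>0).
\]
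Given a second character $\ch'$, let $b:=\ch_0\cdot\ch'-\ch'_0\cdot\ch=(0,b_1,b_2)$. The decomposition concerns the semicircular walls, which are those with $H.b_1\ne0$, so we always assume this. The \emph{wall} $W(\ch,\ch')$ is the part of the half-plane where $\Im Z(\ch)>0$ and $Z(\ch')\in\RR Z(\ch)$. At a point of the wall, put
\begin{equation}\label{eq-CD}
C:=\frac{b_2-u\gamma.b_1}{H.b_1},\qquad D:=s^2+t^2-2Cs,
\end{equation}
so that $(s-C)^2+t^2=C^2+D$. These are the numbers $C(\ch,\ch')$ and $D(\ch,\ch')$ of \cite{Mac14,Liu18}. We need $D$ only when $\ch_0=0$, and there its constancy along the wall will come out of the proof.

\section{Bayer--Macr\`i's divisor classes}\label{sec-BM}

\subsection{The local Bayer--Macr\`i map}
Let $\cE$ be a family of objects of class $\ch$ over a proper algebraic space $M$. By a \emph{curve} in $M$ we mean a morphism to $M$ from a smooth connected projective curve $\Gamma$. Let $\cE_\Gamma$ be the induced family, and put $a^\Gamma:=\ch(Rp_{S*}\cE_\Gamma)\in\Lambda$. Every linear form $f\colon\Lambda\to\RR$ with $f(\ch)=0$ defines a class $[f]\in N^1(M)$ by
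\[
[f].\Gamma=f(a^\Gamma).
\]
This is the usual determinant construction. Indeed, let $\xi\in K(S)$ satisfy $\chi(\xi\cdot\ch)=0$, and let $\lambda(\xi):=\det Rp_{M*}(\cE\otimes p_S^*\xi)$. A complex of rank zero on $\Gamma$ has degree equal to its Euler characteristic, so
\begin{equation}\label{eq-det}
\lambda(\xi).\Gamma=\chi(\xi\cdot a^\Gamma).
\end{equation}
The forms $\chi(\xi\cdot{-})$ span all the forms vanishing on $\ch$.

The \emph{Bayer--Macr\`i class} is, by definition,
\begin{equation}\label{eq-ell}
\ell_\sigma:=\left[\Im\frac{-Z(\,\cdot\,)}{Z(\ch)}\right].
\end{equation}
We decompose it in terms of the following classes.

\begin{definition}\label{def-classes}
Write $a=a^\Gamma$. Suppose that $\ch_0=0$ and that a frame is fixed. Then $b$ is a multiple of $\ch$, so $C=(\ch_2-u\gamma.\ch_1)/(H.\ch_1)$ does not depend on $\ch'$. Define
\[
\cS.\Gamma:=a_0,\qquad \cT.\Gamma:=a_2-(CH+u\gamma).a_1 .
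\]
Suppose that $\ch_0\neq0$. Then $\bar a:=a-\frac{a_0}{\ch_0}\ch$ has rank zero. For $L\in N^1(S)$, define
\[
\widetilde L.\Gamma:=-L.\bar a_1,\qquad
\cB_0.\Gamma:=\chi(\bar a)=\bar a_2-\tfrac12\KS.\bar a_1,\qquad
\cB_\alpha:=\widetilde\alpha+\cB_0 .
\]
All of these forms vanish on $\ch$.
\end{definition}

\subsection{The global Bayer--Macr\`i map}\label{sec-global}
Let $M$ be the moduli space of a base chamber. The existence of a \emph{global Bayer--Macr\`i map} is the following hypothesis \cite[Section 3.2]{Liu18}. The moduli spaces $M_{\mathtt C}$ of the chambers $\mathtt C$ are irreducible, carry universal families, and are isomorphic to $M$ in codimension one, and the resulting identifications $N^1(M_{\mathtt C})=N^1(M)$ match the classes $[f]$. The global map sends $\sigma\in\overline{\mathtt C}$ to the image of $\ell_\sigma$ in $N^1(M)$. It is therefore given by \eqref{eq-ell} for the universal family of $M$. Hence an identity proved for every family $\cE$, semistable or not, holds for both the local and the global map.

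\section{Bayer--Macr\`i decomposition}\label{sec-dec}

\subsection{Preliminary computation in rank zero}

\begin{lemma}\label{lem-key}
Assume $\Im Z(\ch)>0$, and put $\mu:=\mu_\sigma(\ch)$ and $f:=\Re Z+\mu\Im Z$.
\begin{enumerate}
\item[(a)] We have $f(\ch)=0$, $\ \ell_\sigma\peq[f]$, and $f(0,a_1,a_2)=(\beta+\mu\omega).a_1-a_2$.
\item[(b)] If $\sigma\in W(\ch,\ch')$, then $f(\ch')=0$ and $\beta+\mu\omega=CH+u\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number $-1/Z(\ch)$ is a positive multiple of $\mu+i$, and $\Im((\mu+i)Z)=f$. Together with \eqref{eq-Z0}, this gives (a). On the wall, $Z(\ch')$ is a real multiple of $Z(\ch)$, so $f(\ch')=0$. Hence
\[
0=f(b)=(s+\mu t)\,H.b_1+u\gamma.b_1-b_2,
\]
which says that $s+\mu t=C$.
\end{proof}

\subsection{Supported in dimension $1$}

\begin{theorem}[{\cite[Theorem 4.10]{Liu18}}]\label{thm-dim1}
Fix a frame, and let $\ch=(0,\ch_1,\ch_2)$ with $H.\ch_1>0$. Write $\ch'=(r,\,c_1H+c_2\gamma+\delta',\,\ch_2')$ with $\delta'$ orthogonal to $H$ and $\gamma$. For every family $\cE$ and every $\sigma\in W(\ch,\ch')$,
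\[
\ell_\sigma\peq\Bigl(\frac g2D+\frac d2u^2\Bigr)\cS-\cT
=\frac{\ch_2'-gCc_1+udc_2}{r}\,\cS-\cT .
\]
In particular, this formula computes a global Bayer--Macr\`i map based at the Simpson moduli space.
\end{theorem}

\begin{proof}
Put $k:=f(1,0,0)$. By Lemma~\ref{lem-key}, $f(a)=ka_0+(CH+u\gamma).a_1-a_2$, that is, $[f]=k\cS-\cT$. We have $r\ne0$ because $b=-r\,\ch\neq 0$, so $f(\ch')=0$ gives $k=(\ch_2'-gCc_1+udc_2)/r$. On the other hand, $Z(1,0,0)=-\frac12(\beta+i\omega)^2$ and $\mu t=C-s$, so
\[
k=\frac g2(t^2-s^2)+\frac d2u^2-gs(C-s)=\frac g2D+\frac d2u^2 .\qedhere
\]
\end{proof}

\subsection{Supported in dimension $2$}

We first recall what the Gieseker--Uhlenbeck morphism is. Let $\ch_0>0$, and let $\omega$ be a positive multiple of a very ample divisor $H$. Let $M_{(\alpha,\omega)}(\ch)$ be the moduli space of $\alpha$-twisted $\omega$-Gieseker semistable sheaves. Its \emph{boundary} is the locus of sheaves that are not locally free. For the Uhlenbeck space and the boundary, \cite{Liu18} refers to \cite{HL10}. As in that book, we fix the determinant when speaking of them. Put
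\[
\xi_1:=-\ch_0\,[\OO_H]+\chi([\OO_H]\cdot\ch)\,[\OO_x].
\]
By the construction of Le Potier and J.~Li \cite[8.2.7--8.2.8]{HL10}, the Uhlenbeck space $U_\omega(\ch)$ is a projective scheme with an ample line bundle $\OO(1)$ and the following property. Every flat family of slope-semistable sheaves with the given invariants defines a morphism from its base to $U_\omega(\ch)$, and this morphism pulls $\OO(1)$ back to a positive power of $\lambda(\xi_1)$. Twisted Gieseker semistable sheaves are slope-semistable, and the resulting map $M_{(\alpha,\omega)}(\ch)\to U_\omega(\ch)$ is the \emph{Gieseker--Uhlenbeck morphism}.

\begin{theorem}[{\cite[Theorem 4.13]{Liu18}, with (c) corrected}]\label{thm-dim2}
Let $\ch_0\ne0$. In \textup{(a)} and \textup{(d)} the family $\cE$ is arbitrary, so these formulas compute a global Bayer--Macr\`i map based at the Gieseker moduli space. In \textup{(b)} and \textup{(c)}, $\cE$ is a universal family on $M=M_{(\alpha,\omega)}(\ch)$.
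\begin{enumerate}
\item[(a)] If $\Im Z(\ch)>0$, then
\[
\ell_\sigma\peq-\mu_\sigma(\ch)\,\widetilde\omega-\cB_\alpha=-\mu_\sigma(\ch)\,\widetilde\omega-\widetilde\alpha-\cB_0 .
\]
\item[(b)] The class $\widetilde\omega$ induces the Gieseker--Uhlenbeck morphism: it is a positive multiple of the pullback of $\OO(1)$.
\item[(c)] Let $\ch_0=2$ and $\partial:=p_{M*}c_3(\cE)\in H^2(M,\ZZ)$. Then, numerically,
\[
\cB_\alpha=\tfrac12\partial+\widetilde\alpha+\tfrac12\bigl(\widetilde{\KS}-\widetilde{\ch_1}\bigr).
\]
Moreover, $\partial$ is the boundary divisor: if an irreducible component $V$ of $M$ meets the boundary $\partial M$ and is not contained in it, then $\partial\cap[V]$ is the class of an effective Weil divisor with support $V\cap\partial M$.
\item[(d)] Fix a frame. If $\sigma\in W(\ch,\ch')$, then
\[
\ell_\sigma\peq-C\widetilde H-u\widetilde\gamma+\tfrac12\widetilde{\KS}-\cB_0 .
\]
\end{enumerate}
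\end{theorem}

\begin{proof}
Let $\Gamma$ be a curve in $M$, and let $a=a^\Gamma$. By Lemma~\ref{lem-key}(a),
\[
f(a)=f(\bar a)=(\beta+\mu\omega).\bar a_1-\bar a_2,\quad\text{that is,}\quad
[f]=-\widetilde\beta-\mu\widetilde\omega+\tfrac12\widetilde{\KS}-\cB_0 .
\]
This is (a), and Lemma~\ref{lem-key}(b) turns it into (d). By \eqref{eq-det},
\[
\lambda(\xi_1).\Gamma=\chi(\xi_1\cdot\bar a)=-\ch_0\,H.\bar a_1=\ch_0\,\widetilde H.\Gamma,
\]
which is (b).

For (c), the determinant is fixed, so $c_1(\cE_\Gamma)=\ch_1+\eta$ with $\eta$ pulled back from $\Gamma$. The class $p_{S*}\bigl(\ch(\cE_\Gamma)e^{-\eta/2}\bigr)$ has rank $\deg\eta-2\cdot\frac12\deg\eta=0$. By Grothendieck--Riemann--Roch it differs from $a$ by a multiple of $\ch$, so it equals $\bar a$. In rank $2$, the codimension $3$ part of $\ch(\cE_\Gamma)e^{-c_1(\cE_\Gamma)/2}$ is $\frac12c_3(\cE_\Gamma)$. Therefore
\[
\tfrac12\partial.\Gamma=\int_S\bar a\,e^{-\ch_1/2}=\bar a_2-\tfrac12\ch_1.\bar a_1,
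\]
which is the stated formula.

It remains to interpret $\partial$. Since $\cE$ is a flat family of torsion-free sheaves on a smooth surface, it has a locally free resolution $0\to P_1\to P_0\to\cE\to0$ on $V\times S$, where the ranks differ by $2$. The map $P_1\to P_0$ drops rank on the set $\Sigma$ of points $(y,x)$ such that $\cE_y$ is not locally free at $x$. The Thom--Porteous theorem \cite[Theorem 14.4]{Ful98} says that the components of $\Sigma$ have codimension at most $3$, and that if equality holds, then $c_3(P_0-P_1)\cap[V\times S]$ is represented by a positive cycle with support $\Sigma$. Equality does hold, because $\Sigma$ maps finitely onto $V\cap\partial M\neq V$. Pushing the cycle forward to $V$ finishes the proof.
\end{proof}

The last paragraph is a version in families of Hartshorne's observation that $c_3$ counts the singular points of a rank $2$ reflexive sheaf on $\PP^3$ \cite[Proposition 2.6]{Har80}. The next example shows that the twist in (c) cannot be dropped, even when $\alpha=0$.

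\begin{example}\label{ex-boundary}
Let $S=\PP^2$ and $G=\Omega_{\PP^2}(k+1)$. The kernels of the surjections $G\to\OO_x$ are slope-stable of rank $2$ and odd degree, and they lie in the boundary of a fine moduli space $M$. Tensoring with line bundles identifies the pairs $(M,\partial M)$ for all $k\in\ZZ$. Let $\Gamma_1\cong\PP^1$ be the curve obtained by fixing $x$ and varying the surjection. Let $\Gamma_2$ be obtained by moving $x$ along a line $l$ and using the quotient $G|_l\to\OO_l(k-1)$. The corresponding classes $\bar a$ are $-\ch(\OO_x)$ and $\ch(\OO_x)-\ch(\OO_l(k-1))$, so
\[
\cB_0.\Gamma_1=-1,\qquad \cB_0.\Gamma_2=1-k .
\]
The ray of $\cB_0$ thus changes with $k$, while the boundary does not. By (c), the degrees of $\partial$ are $-2$ and $4$, so the two rays agree only for $k=-1$.
\end{example}

\begin{remark}
In \cite{Liu18} the classes in Theorems~\ref{thm-dim1} and~\ref{thm-dim2}(d) are called Mori walls and effective line bundles. What is proved, there as here, is the formula for the correspondence. The positivity behind these names belongs to the general theory of $\ell_\sigma$. For $\sigma\in\overline{\mathtt C}$, the class $\ell_\sigma$ is nef on the model $M_{\mathtt C}$, and it has degree zero exactly on the curves whose general members are S-equivalent for $\sigma$ \cite[Theorem 1.1]{BM14}. Under the hypothesis of Section~\ref{sec-global}, it is therefore pseudoeffective on $M$, and it lies on the boundary of the nef cone of $M_{\mathtt C}$ whenever such a curve exists. According to the recent preprint \cite[Theorem A]{MY26}, $\ell_\sigma$ is the pullback of an ample class on the good moduli space of $\sigma$-semistable objects, which makes it the class of an effective $\RR$-divisor.
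\end{remark}

\section{Fibered surfaces over $\PP^1$ with a section}\label{sec-fibered}

Let $\pi\colon S\to\PP^1$ be a fibration whose fibers are integral of arithmetic genus $\epsilon\in\{0,1\}$. Suppose that it has a section $E$ with $E^2=-e$, and that $E$ and the fiber class $F$ generate $\mathrm{Pic}(S)$. We take $e\geq0$ if $\epsilon=0$ (a Hirzebruch surface) and $e\ge2$ if $\epsilon=1$. The classes $F$ and $N:=E+eF$ are nef.

Let $n\ge2$. On the Hilbert scheme $S^{[n]}$, the class $\widetilde L$ is the pullback of the symmetrization of $L$ under the Hilbert--Chow morphism. Let $\mathrm B$ be the divisor of nonreduced subschemes. The classes $\widetilde N,\widetilde F,\mathrm B$ form a basis of $N^1(S^{[n]})$ \cite{Fog73}. The tautological bundle $L^{[n]}$, with fiber $H^0(L|_\xi)$ at $\xi$, has first Chern class $\widetilde L-\frac12\mathrm B$ \cite[Appendix]{BS91}.

\begin{theorem}[{\cite[Theorem 5.2]{Liu18}}]
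The nef cone of $S^{[n]}$ is spanned by $\widetilde N$, $\widetilde F$, and
\[
Q:=(n-1+\epsilon)\widetilde N+(n-1)\widetilde F-\tfrac12\mathrm B .
\]
\end{theorem}

\begin{proof}
For a smooth curve $X\subset S$, the fibers of a degree $n$ map $X\to\PP^1$ form a curve $\Gamma_X$ with $\widetilde L.\Gamma_X=L.X$ and $\frac12\mathrm B.\Gamma_X=n-\chi(\OO_X)$. Let $\Gamma_0$ be a curve contracted by the Hilbert--Chow morphism. The intersection matrix of $\widetilde N,\widetilde F,Q$ with $\Gamma_F,\Gamma_E,\Gamma_0$ is diagonal with positive diagonal entries. Since $\widetilde N$ and $\widetilde F$ are nef, it suffices to show that $Q$ is nef.

Put $m:=n-1+\epsilon$ and $A:=mN$. The bundle $V:=\pi_*\OO(A)$ is the sum of the $\OO((m-j)e)$ for $0\le j\le m$, with $j=1$ omitted if $\epsilon=1$. In the latter case $R^1\pi_*\OO_S=\OO(-e)$; see \cite[Lecture II]{Mir89}. The fiber of $V$ at $y$ is $H^0(F_y,A)$, because $H^1(F_y,A)=0$. As $V$ is globally generated, every section of $A+kF$ on a fiber extends to $S$ when $k\geq0$.

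Call a subscheme \emph{special} if $\epsilon=1$ and it is the zero scheme of a nonzero section of $A$ on a fiber. Its length is then $n$. If $\zeta\subset F_y$ is nonspecial of length at most $n$, then $H^1(F_y,I_\zeta(A))=0$. This is clear for $\epsilon=0$. For $\epsilon=1$, a nonzero $H^1$ gives an injection $I_\zeta(A)\to\OO_{F_y}$ by Serre duality. It is an isomorphism because $\chi(I_\zeta(A))\geq0$, so $\zeta$ is special.

We claim that $H^0(A+kF)\to H^0(\OO_\xi(A+kF))$ is onto for every nonspecial $\xi\subset S$ of length at most $k+1$, where $k<n$. We use induction on the length, the empty case being trivial. Choose a fiber $F_y$ meeting $\xi$, and consider the residual sequence
\[
0\to\OO_{\xi'}(A+(k-1)F)\to\OO_\xi(A+kF)\to\OO_{\xi\cap F_y}(A+kF)\to0 .
\]
The sections of $A+kF$ surject onto the right term by the two preceding paragraphs. Those that vanish on $F_y$ surject onto the left term by induction. This proves the claim.

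Now let $\Gamma$ be a curve in $S^{[n]}$. If it passes through a nonspecial subscheme, then $(A+(n-1)F)^{[n]}|_\Gamma$ is generically globally generated, so $Q.\Gamma\geq0$. Otherwise, after a finite cover, $\Gamma$ lifts to the bundle of lines in $V$. It is then given by a map $\varphi\colon\Gamma\to\PP^1$ and a line subbundle $R\subset\varphi^*V$, and its family of subschemes is the zero scheme of $R\to\OO(A)$ on $\Gamma\times_{\PP^1}S$. Pushing forward to $\Gamma$ gives
\[
0\to R\to\varphi^*V\to A^{[n]}|_\Gamma\to R\otimes\varphi^*\OO(-e)\to0 .
\]
Hence $Q.\Gamma\geq\deg A^{[n]}|_\Gamma=(\deg V-e)\deg\varphi\geq0$.
\end{proof}

The case $\epsilon=0$ is due to Bertram and Coskun \cite{BC13}, and the case $\epsilon=1$, $e=2$ to J.~Li and W.-P.~Li (see \cite[Section 5]{Liu18}). Our argument follows their method of $k$-very ample line bundles, and the induction is the classical Horace method.

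\appendix

\section{Comparison with the Mukai vector notation}\label{app-Mukai}

This appendix only translates notation. In \cite{Liu18}, a vector $w$ defines a class $\theta(w)$ by
\[
\theta(w).\Gamma=-\int_S w^*\cdot a^\Gamma\cdot\sqrt{\td(S)}\,e^{-\KS/2},\qquad (w_0,w_1,w_2)^*:=(w_0,-w_1,w_2).
\]
Integral curves are used there, but normalizing a curve changes $a^\Gamma$ only by a multiple of $\ch$. Put $\tau:=\bigl(1,-\frac34\KS,\frac{11}{32}\KS^2-\frac12\chi(\OO_S)\bigr)$. Then $\tau^*$ is the inverse of $\sqrt{\td(S)}\,e^{-\KS/2}=\bigl(1,-\frac34\KS,\frac7{32}\KS^2+\frac12\chi(\OO_S)\bigr)$, so
\[
\theta\bigl(\tau\cdot(x,L,y)\bigr).\Gamma=-xa_2+L.a_1-ya_0 .
\]
For the vectors of \cite[Section 4]{Liu18} this gives
\[
\begin{array}{l|l}
w&\theta(w).\Gamma\\ \hline
(0,0,-1)=\tau\cdot(0,0,-1)&a_0\\
\mathbf t=\tau\cdot(1,CH+u\gamma,0)&(CH+u\gamma).a_1-a_2\\
\mathbf m(L)=\tau\cdot(0,L,L.\ch_1/\ch_0)&L.\bar a_1\\
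\mathbf w=\tau\cdot(1,0,-\ch_2/\ch_0)&-\bar a_2 .
\end{array}
\]
Liu sets $\cS=\theta(0,0,-1)$, $\cT=-\theta(\mathbf t)$, $\widetilde L=-\theta(\mathbf m(L))$, and $\cB_0=-\theta(\mathbf w+\mathbf m(\frac12\KS))$. These are the classes of Definition~\ref{def-classes}.

\section{The decomposition on K3 surfaces}\label{app-K3}

On a K3 surface it is customary to use the central charge
\[
\hat Z(a)=-\int_Se^{-(\beta+i\omega)}a\sqrt{\td(S)}=Z(a)-a_0 .
\]
Lemma~\ref{lem-key} uses only linearity and \eqref{eq-Z0}, and $\hat Z$ satisfies both. So Theorem~\ref{thm-dim2}(a),(d) and the last expression in Theorem~\ref{thm-dim1} hold for $\hat Z$, with its own slope and walls, by the same proofs. This gives the two decomposition formulas of \cite[Theorem B.1]{Liu18}.

\end{document}
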